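\documentclass[11pt]{llncs}

\usepackage{amssymb,amsmath,fullpage}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\EL}{{\sf EL}}
\newcommand{\MP}{{\sf MP}}
\newcommand{\PosEnergy}{{\sf PosEnergy}}
\newcommand{\sinit}{s_{\sf init}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\qed}{\hfill\ensuremath{\Box}}
\title{A Short Proof of coNP-completeness for\\ Generalized Mean-payoff and Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a generalized energy game, each move changes several resources, and
Player~1 must never run out of any of them. In a generalized mean-payoff
game, she must lose none of them on average. Chatterjee, Doyen, Henzinger and
Raskin showed that deciding the winner is coNP-complete, in the first case
when Player~1 chooses her initial credit, and in the second when strategies
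have finite memory.

We give a short proof whose upper bound uses only Farkas' lemma, with the usual
bound on the size of solutions, and Euler's theorem on closed walks. It shows
that every game has either a finite invariant for Player~1 or a small ranking
for Player~2. Each of these decides both games at once. Finite-memory
determinacy and the equivalence of the two problems, which were steps of the
earlier proof, become corollaries.
\end{abstract}

\section{Introduction}

\noindent{\em Games with several resources.}
A controller that manages $k$ resources in a hostile environment can be
modeled as a game on a finite graph whose edges carry vectors in $\integ^k$.
Player~1 (the controller) and Player~2 (the environment) build an infinite
path, each choosing the next edge at the positions that he or she owns.

\smallskip\noindent{\em Energy and mean-payoff objectives.}
The \emph{unknown initial credit problem} asks whether some initial stock of
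resources lets Player~1 keep all $k$ levels nonnegative forever. The
\emph{mean-payoff threshold problem} asks whether, with finite memory, she can
keep all $k$ long-run averages at or above given thresholds. The main theorem
of Chatterjee, Doyen, Henzinger and Raskin~\cite{CDHR10} is that both problems
are coNP-complete, with $k$ part of the input and weights in binary.

Their proof, also used in the journal version~\cite{VCD15}, has four stages.
A winning strategy of Player~1 is unfolded into a tree and cut down to finite
memory by the lemmas of Dickson and K\"onig. This is used to reduce the two
problems to each other. A result of Br\'azdil, Jan\v{c}ar and
Ku\v{c}era~\cite{BJK10} is cited to make Player~2 memoryless. Finally, his
strategy is checked by Dickson's lemma again and by the algorithm of Kosaraju
and Sullivan~\cite{KS88}, which relies on polynomial-time linear programming.

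\smallskip\noindent{\em Contributions.}
We prove the same theorem without assuming any result about games or about
vector-weighted graphs. There are three simplifications.

\noindent
First, we never analyze an arbitrary winning strategy. Player~1's wins are
described by \emph{invariants}, which assign a finite set of credits to each
position. Player~2's choices are handled by one formula,
(\ref{eq:merge}) below, that merges two invariants and is checked one edge at
a time. The formula preserves finiteness. It therefore does the work of three
earlier results: finite memory for Player~1, memoryless strategies for
Player~2, and the reduction between the two problems. No strategy trees, well
quasi-orders or determinacy theorems are needed.

\noindent
Second, the coNP verifier solves no linear programs. The certificate lists one
vector per edge, and checking it takes only graph search and inner products.

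\noindent
Third, we keep the reduction of~\cite{CDHR10} for the lower bound, but give
Player~1's strategy explicitly. Hardness then no longer depends on determinacy
or on memoryless strategies being sufficient for Player~2.

\smallskip\noindent{\em Related works.}
The two inductions in our proof descend from known arguments.
Splitting the edges at one position is a classical way to obtain memoryless
strategies~\cite{GZ05,Kop06}. For energy games, the idea of adding the credits
of the two subgames comes from~\cite{BJK10}, as sketched in~\cite{CDHR10}.
In that argument Player~1 interleaves two strategies, and
formula~(\ref{eq:merge}) is a static version of the interleaving. Finite sets
of credits represent strategies in~\cite{BJK10,CRR14}, where they arise as the
minimal elements of winning regions. We build them upward from circuits.

The search for circuits through linear inequalities and Euler's theorem goes
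back to Karp, Miller and Winograd~\cite{KMW67} and to~\cite{KS88}. Its dual
yields schedules~\cite{DV95} and lexicographic ranking
functions~\cite{Zul17,BCK18}. The closest work here is that of
Zuleger~\cite{Zul17}, who also observes that duality replaces Dickson's lemma
when there is one player. Our Lemmas~\ref{lem:rank-wins}
and~\ref{lem:rank-exists} are a pared-down form of his construction: a flat
list replaces the recursion over strongly connected components, and each step
uses one linear system. Separating hyperplanes are applied directly to
two-player games in~\cite{JLS15,CJLS17}. Those arguments are considerably
longer, and they give pseudo-polynomial algorithms in fixed dimension, which
ours does not.

\section{Multi-weighted Games and Decision Problems}\label{sec:def}

Vectors are compared componentwise, numbers are written in binary, and $\one_s$
is the unit vector of coordinate~$s$. For sets of vectors,
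$A+B=\{a+b\mid a\in A,\ b\in B\}$.

\smallskip\noindent{\bf Linear inequalities.}
We use Farkas' lemma in the following form.

\begin{lemma}[Farkas]\label{lem:farkas}
For all $a_1,\dots,a_m\in\integ^d$, one of the following holds, with a witness
of size polynomial in the size of $a_1,\dots,a_m$:
\begin{itemize}
\item[(a)] there are integers $f_1,\dots,f_m\geq 1$ with $\sum_i f_ia_i\geq 0$;
\item[(b)] there is $z\in\nat^d$ with $z\cdot a_i\leq 0$ for all $i$, and
$z\cdot a_i<0$ for some $i$.
\end{itemize}
\end{lemma}

\noindent
The textbook statement is that one of the systems $\{g\geq0,\ Ag\geq b\}$ and
$\{z\geq 0,\ z^{\top}A\leq 0,\ z^{\top}b\geq 1\}$ is solvable, and that a solvable
rational system has a rational solution of polynomial
size~\cite[Corollary~7.1f and Theorem~10.1]{Sch86}. To get
Lemma~\ref{lem:farkas}, let $A$ have columns $a_i$, put $b=-\sum_i a_i$ and
$f_i=g_i+1$, and clear denominators.

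\smallskip\noindent{\bf Circuits.}
A \emph{circuit} is a nonempty closed walk; it may repeat edges.
When we speak of \emph{connected} sets of edges and of \emph{components},
directions are ignored. Euler's theorem says that a nonempty connected
directed multigraph in which every vertex has equal in-degree and out-degree
has a circuit that uses each edge exactly once.

\smallskip\noindent{\bf Game structures.}
A \emph{game} $G=(S_1,S_2,\sinit,E,k,w)$ has a finite set $S=S_1\uplus S_2$ of
positions, an initial position $\sinit\in S_1$, a set $E\subseteq S\times S$ of
edges with at least one leaving each position, and weights
$w:E\to\integ^k$. A \emph{play} is an infinite walk $\pi=s_0s_1\dots$ with
$s_0=\sinit$, and $\pi(n)=s_0\dots s_n$. The total weight of a finite walk
$\rho$ is written $\EL(\rho)$. A circuit $\rho$ is \emph{nonnegative} if
$\EL(\rho)\geq 0$.

\smallskip\noindent{\bf Strategies.}
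A \emph{strategy} of Player~$i$ selects an outgoing edge after each prefix of a
play that ends in $S_i$. It has \emph{finite memory} if the selection is made by
a deterministic finite automaton reading the prefix. It is \emph{memoryless} if
the selection depends only on the last position. Two finite-memory strategies,
one for each player, produce an ultimately periodic play.

For a memoryless strategy $\lambda$ of Player~2, let $E_\lambda$ be the set of
edges that occur in plays consistent with $\lambda$. It is computed by deleting
the edges out of $S_2$ that $\lambda$ does not select, and keeping what is
still reachable from $\sinit$.

\smallskip\noindent{\bf Objectives.}
For $v_0\in\nat^k$, a play $\pi$ is in $\PosEnergy(v_0)$ if
$v_0+\EL(\pi(n))\geq 0$ for all $n$. We call $\pi$ \emph{solvent} if this holds
for some $v_0$. An ultimately periodic play has the mean payoff
$\MP(\pi)=\lim_n\frac1n\EL(\pi(n))$, and for such a play
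\begin{equation}\label{eq:periodic}
\MP(\pi)\geq 0 \iff \pi\text{ is solvent},
\end{equation}
because both sides say that the repeated circuit is nonnegative.

\smallskip\noindent{\bf Decision problems.}
\begin{itemize}
\item \emph{Unknown initial credit.} Given $G$, are there $v_0\in\nat^k$ and a
strategy of Player~1 whose consistent plays all lie in $\PosEnergy(v_0)$?
\item \emph{Mean-payoff threshold.} Given $G$ and $v\in\integ^k$, does Player~1
have a finite-memory strategy that achieves $\MP\geq v$ against every
finite-memory strategy of Player~2?
\end{itemize}
Subtracting $v$ from every weight, we assume throughout that $v=0$.

\section{Finite-memory Determinacy from Invariants and Rankings}\label{sec:det}

We define one witness for each player and check that it wins. We then show
that every game has one of the two.

\smallskip\noindent{\bf Invariants.}
Let $X=(X_s)_{s\in S}$ be a family of \emph{finite} subsets of $\nat^k$. An
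edge $(s,t)$ is \emph{$X$-safe} for $x\in X_s$ if $x+w(s,t)\geq x'$ for some
$x'\in X_t$. The family is an \emph{invariant} of $G$ if
$X_{\sinit}\neq\emptyset$ and, for all $s\in S$ and $x\in X_s$:
\begin{itemize}
\item if $s\in S_1$, then some edge leaving $s$ is $X$-safe for $x$;
\item if $s\in S_2$, then every edge leaving $s$ is $X$-safe for $x$.
\end{itemize}

\begin{lemma}\label{lem:inv-wins}
If $X$ is an invariant and $v_0\in X_{\sinit}$, then Player~1 has a
finite-memory strategy whose consistent plays all lie in $\PosEnergy(v_0)$.
\end{lemma}

\begin{proof}
Player~1 remembers the current position $s$ and a vector $x\in X_s$, initially
$v_0$. At her own positions she takes an edge that is safe for $x$, and at those
of Player~2 every edge is safe. After a move $(s,t)$ she replaces $x$ by a fixed
$x'\in X_t$ with $x'\leq x+w(s,t)$. By induction,
$v_0+\EL(\rho)\geq x\geq 0$ after every prefix $\rho$. \qed
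\end{proof}

\noindent{\bf Rankings.}
Extend each weight so that it also records the change of position:
\[
\hat w(s,t)=\bigl(w(s,t),\ \one_t-\one_s\bigr)\in\integ^k\times\integ^S .
\]
A \emph{ranking} of a set $F\subseteq E$ is a list
$(e_1,z_1),\dots,(e_m,z_m)$, where $e_1,\dots,e_m$ enumerates $F$ and
$z_i\in\nat^k\times\nat^S$, such that for every $i$
\[
z_i\cdot\hat w(e_i)<0
\qquad\text{and}\qquad
z_i\cdot\hat w(e)\leq 0\ \text{ for all } e\in K_i .
\]
Here $K_i$ is the component of $\{e_i,\dots,e_m\}$ that contains $e_i$.

\begin{lemma}\label{lem:rank-wins}
If $F$ has a ranking, then no play that uses only edges of $F$ is solvent.
\end{lemma}

\begin{proof}
Given such a play $\pi=s_0s_1\dots$, let $i$ be least such that $e_i$ occurs
infinitely often. Some suffix of $\pi$ is a walk in $\{e_i,\dots,e_m\}$
through $e_i$, so it stays in $K_i$. Hence the partial sums of the integers
$z_i\cdot\hat w(e)$ along $\pi$ tend to $-\infty$. Writing $z_i=(y,p)$, the
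$n$-th partial sum is $y\cdot\EL(\pi(n))+p(s_n)-p(s_0)$. As $y\geq0$, this
would be bounded below if $\pi$ were solvent. \qed
\end{proof}

\noindent{\bf Existence of a witness.}
Which witness exists depends on whether all the sets $E_\lambda$ contain
nonnegative circuits.

\begin{lemma}\label{lem:rank-exists}
If $F\subseteq E$ contains no nonnegative circuit, then $F$ has a ranking of
size polynomial in the size of $G$.
\end{lemma}

\begin{proof}
We use induction on $|F|$; the empty list ranks the empty set. Let $K$ be a
component of $F$, and apply Lemma~\ref{lem:farkas} to the vectors $\hat w(e)$,
$e\in K$.

Suppose that (a) holds, and form the multigraph with $f_e\geq 1$ copies of each
$e\in K$. The $S$-coordinates of $\sum_e f_e\hat w(e)\geq0$ say that every
in-degree is at least the corresponding out-degree. The two have the same
total, so they are equal everywhere. Euler's theorem gives a circuit of weight
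$\sum_e f_ew(e)\geq0$, contrary to the hypothesis.

So (b) holds. It provides a first pair $(e_1,z_1)$ with $K_1=K$, to which we
append a ranking of $F\setminus\{e_1\}$. Every $z_i$ is obtained by applying
Lemma~\ref{lem:farkas} to some of the original vectors $\hat w(e)$, so a single
polynomial bounds all their sizes. \qed
\end{proof}

\begin{lemma}\label{lem:inv-exists}
If $E_\lambda$ contains a nonnegative circuit for every memoryless strategy
$\lambda$ of Player~2, then $G$ has an invariant.
\end{lemma}

\begin{proof}
We use induction on $|E|$.

\smallskip\noindent\emph{Player~2 has no choice.}
Suppose that exactly one edge leaves each position of $S_2$. By hypothesis,
there is a walk $s_0\dots s_n$ from $\sinit$ that ends with a nonnegative
circuit $s_j\dots s_n$, where $j<n$. Choose $v_0$ so large that
$x_i=v_0+\EL(s_0\dots s_i)\geq 0$ for all $i\leq n$, and put
$X_s=\{x_i\mid i<n,\ s_i=s\}$. The edge $(s_i,s_{i+1})$ is $X$-safe for $x_i$;
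for $i=n-1$ this uses $s_n=s_j$ and $x_n\geq x_j$. If $s_i\in S_2$, no other
edge leaves $s_i$. So $X$ is an invariant.

\smallskip\noindent\emph{Player~2 has a choice at $q\in S_2$.}
Split the edges leaving $q$ into two nonempty parts. Let $G'$ and $G''$ be the
games that keep only the first and only the second part, respectively, along
with all other edges. A memoryless strategy of Player~2 in either game is also
one in $G$, with the same consistent plays. By induction, $G'$ and $G''$ have
invariants $X'$ and $X''$.

The three games differ only in the edges leaving $q$. So if $X'_q$ is empty,
then $X'$ is already an invariant of $G$, and likewise for $X''$. Otherwise, put
\begin{equation}\label{eq:merge}
X_s=(X'_s+X''_q)\ \cup\ (X'_q+X''_s)\qquad(s\in S).
\end{equation}
These sets are finite, and $X_{\sinit}\neq\emptyset$. If an edge $(s,t)$ is
$X'$-safe for $a\in X'_s$, then it is $X$-safe for $a+b$ for every
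$b\in X''_q$, because $X'_t+X''_q\subseteq X_t$. The same holds with $X'$ and
$X''$ exchanged. This proves the required condition at every $s\neq q$.

At $q$ the two halves of~(\ref{eq:merge}) coincide, so each $x\in X_q$ is
$a+b$ with $a\in X'_q$ and $b\in X''_q$. The edges of the first part are
$X'$-safe for $a$, and those of the second part are $X''$-safe for $b$. Hence
all of them are $X$-safe for $x$. \qed
\end{proof}

\noindent The four lemmas combine as follows.

\begin{theorem}\label{thm:alt}
For every game $G$, exactly one of the following holds.
\begin{itemize}
\item[(A)] $G$ has an invariant.
\item[(B)] Player~2 has a memoryless strategy $\lambda$ such that $E_\lambda$
has a ranking.
\end{itemize}
In case (A), both decision problems have the answer {\sc Yes}. In case (B),
both have the answer {\sc No}, and there is a witness of polynomial size.
\end{theorem}

\begin{proof}
If every $E_\lambda$ contains a nonnegative circuit, then
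Lemma~\ref{lem:inv-exists} gives (A). Otherwise Lemma~\ref{lem:rank-exists}
gives (B), with a ranking of polynomial size.

In case (A), the finite-memory strategy of Lemma~\ref{lem:inv-wins} wins the
energy game. By~(\ref{eq:periodic}) it also achieves $\MP\geq 0$ against every
finite-memory strategy. In case (B), no play consistent with $\lambda$ is
solvent, by Lemma~\ref{lem:rank-wins}. So $\lambda$ defeats every strategy and
every credit in the energy game. By~(\ref{eq:periodic}) it also defeats every
finite-memory strategy in the mean-payoff game. In particular, the two cases
exclude each other. \qed
\end{proof}

\noindent
The strategies used in this proof give two further results of~\cite{CDHR10}.

\begin{corollary}
The two decision problems have the same answer on every game. In both, either
Player~1 wins with a finite-memory strategy, or Player~2 wins with a memoryless
one.
\end{corollary}

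\begin{remark}
The following game, an example from~\cite{CDHR10} with its threshold shifted
to~$0$, shows why rankings refer to components. Player~1 owns two positions $a$
and $b$, with loops of weights $(1,-1)$ and $(-1,1)$. The edges $(a,b)$ and
$(b,a)$ have weight $(-1,-1)$. For a ranking, set all $S$-coordinates to zero
and list these two edges first, each with the vector $(1,1)$. The remaining
loops cancel each other, but they now lie in different components. They are
ranked by $(0,1)$ and $(1,0)$, respectively.
\end{remark}

\section{coNP-completeness of the Two Problems}\label{sec:conp}

We now obtain the main theorem of~\cite{CDHR10}. Its two halves are
Lemma~\ref{lem:upper} and Lemma~\ref{lem:lower}.

\begin{theorem}\label{thm:main}
The unknown initial credit problem is coNP-complete, and so is the mean-payoff
threshold problem for finite-memory strategies. Hardness holds already for
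weights in $\{-1,0,1\}$.
\end{theorem}

\noindent{\bf coNP upper bound.}

\begin{lemma}\label{lem:upper}
Both problems belong to coNP.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:alt}, the answer is {\sc No} if and only if there are a
memoryless strategy $\lambda$ of Player~2 and a ranking of $E_\lambda$ of
polynomial size. Given both, the verifier finds $E_\lambda$ and the components
$K_i$ by graph search, checks that the list enumerates $E_\lambda$, and tests the
signs of at most $|E|^2$ inner products. \qed
\end{proof}

\noindent{\bf coNP lower bound.}
We use the game that~\cite{CDHR10} associates with a 3CNF formula $\psi$. At
$\sinit$, Player~1 moves to a clause of $\psi$. Player~2 then moves to a
literal $\ell$ of that clause, and the only edge from $\ell$ returns to
$\sinit$. There is one dimension for each literal over the variables of $\psi$.
The edge $(\ell,\sinit)$ has weight $\one_\ell-\one_{\bar\ell}$, and all other
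edges have weight~$0$. We identify a truth assignment with the $0/1$ vector
that marks its true literals.

\smallskip\noindent\emph{If $\psi$ is satisfiable, Player~2 wins.}
He fixes a satisfying assignment and, in each clause, one literal that it makes
true. He always moves to that literal. The total energy in the dimensions of
the false literals then drops by one at each return to $\sinit$, so no
consistent play is solvent.

\smallskip\noindent\emph{If $\psi$ is unsatisfiable, Player~1 wins.}
She takes any assignment as her initial credit. When her energy at $\sinit$ is
the assignment $x$, she moves to a clause that $x$ falsifies. Whichever literal
$\ell$ Player~2 picks, we have $x(\ell)=0$ and $x(\bar\ell)=1$. Adding
$\one_\ell-\one_{\bar\ell}$ therefore just flips one variable. Her energy is
always an assignment, and so it is always nonnegative.

\smallskip
Both strategies have finite memory, so by~(\ref{eq:periodic}) they decide the
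mean-payoff game as well. The game is built in polynomial time, and
unsatisfiability of 3CNF formulas is coNP-complete~\cite{Pap94}. This proves
the last lemma.

\begin{lemma}\label{lem:lower}
Both problems are coNP-hard, even for weights in $\{-1,0,1\}$.
\end{lemma}

\section{Conclusion}

The coNP upper bound rests on one alternative. If some memoryless strategy of
Player~2 leaves no nonnegative circuit, Farkas' lemma removes the remaining
edges one at a time, and the record of these removals is the certificate.
Otherwise, formula~(\ref{eq:merge}) assembles the circuits into a finite
invariant for Player~1. Both witnesses describe finite-memory strategies, which
is why the energy and mean-payoff problems need no separate treatment.

\end{document}
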